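\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\ip}[2]{\left\langle #1\, , \,#2\right\rangle}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Dmax}{\mathcal{D}_{\max}}
\newcommand{\domain}{\operatorname{domain}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Local translations and spectral sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dutkay and Jorgensen: a finite union of
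bounded intervals $\Omega$ has an orthogonal basis of exponentials if and only if
$L^2(\Omega)$ carries a unitary group of local translations. The proof consists of
Stone's theorem and one elementary inequality. It involves no differential
operator, boundary condition or compactness argument, and it is valid for every
bounded Borel set of positive measure in $\br^d$. For unions of intervals we then
recover the full correspondence between spectra, groups of local translations,
self-adjoint extensions of $\frac1{2\pi i}\frac{d}{dx}$ and boundary matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we return to the characterization of spectral sets by unitary groups,
due to Dutkay and Jorgensen \cite{DJ15}. The hard direction is to produce a basis of
exponentials from the group. This has been done by studying the generator of the
group as a differential operator. We show that the basis can be read off from the
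group itself.

\medskip
{\bf Definitions.} Throughout, $\Omega$ is a bounded Borel subset of $\br^d$ with
Lebesgue measure $|\Omega|>0$. Inner products are linear in the first variable, and
$e_\lambda(x)=e^{2\pi i\lambda\cdot x}$.

\begin{definition}\label{def1.1}
A set $\Lambda\subset\br^d$ is a {\it spectrum} for $\Omega$ if
$\{e_\lambda:\lambda\in\Lambda\}$ is an orthogonal basis of $L^2(\Omega)$. Sets that
have a spectrum are called {\it spectral}.

A strongly continuous unitary representation $U$ of $\br^d$ on $L^2(\Omega)$ is a
{\it unitary group of local translations} if, for each $t\in\br^d$ and
$f\in L^2(\Omega)$,
\begin{equation}\label{eqlt}
(U(t)f)(x)=f(x+t)\quad\mbox{for a.e. }x\in\Omega\cap(\Omega-t).
\end{equation}
\end{definition}

{\bf Motivation.} Fuglede \cite{Fug74} conjectured that the spectral sets are the
sets that tile by translations. This is false in high dimensions \cite{Tao04}, and
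planar counterexamples have been announced in \cite{Zha26}. On the line, the groups
and boundary matrices of \cite{DJ15} have become working tools; see \cite{DDF25} and
the treatment of three intervals in \cite{Shi26}.

The main result of \cite{DJ15} is Theorem 4.1 there, which says that a finite union of
bounded intervals is spectral exactly when it has a unitary group of local
translations. Theorem 4.4 and Corollary 4.5 of that paper refine it to a bijection
between four classes of objects. (We use the numbering of the arXiv version.) The hard
direction is proved in five steps. One shows that the generator of $U$ extends
$\Ds=\frac1{2\pi i}\frac d{dx}$, describes the self-adjoint extensions of $\Ds$,
obtains compact resolvents from the Arzel\`a--Ascoli theorem, solves the eigenvalue
equation on each interval, and matches the resulting constants by translating one
interval into another.

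The theorem is treated again, in the same framework, in \cite{DJ23}. Chakraborty and
Dutkay \cite{CD25} extend it to all open sets in $\br^d$. Following Pedersen
\cite{Ped87}, they use direct integrals and expansions in distributional
eigenfunctions. Their result includes unbounded sets, which we do not treat.
Sz\'ekelyhidi \cite{Sze26} has a related criterion, in terms of translation-invariant
spaces of continuous functions on the ambient group; its proof rests on the compactness
of convolution operators. The analogue for finite sets is in \cite{DHJ09}.

The closest ancestor of our argument is Fuglede's original one
\cite[Theorem I]{Fug74}; see also \cite{CDJ24}. The idea of combining a Poincar\'e
inequality with the spectral theorem is his. He assumes the inequality for the
gradient, and in that form it fails on every disconnected open set. Our observation
is that \eqref{eqlt} supplies its own Poincar\'e inequality, whatever the shape of
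$\Omega$. It comes from the classical formula for the variance as a double integral,
and it can be seen as a quantitative form of the matching of constants in \cite{DJ15}.
With it, the other four steps are no longer needed.

\medskip
{\bf Main results and the structure of the paper.} Section 2 contains the entire proof
of the equivalence (Theorem \ref{thmain}), for bounded Borel sets in any dimension. Its
one non-elementary ingredient is Stone's theorem \cite[Theorem VIII.12]{RS80}: for each
strongly continuous unitary representation $U$ of $\br^d$ on a separable Hilbert space,
there is a projection-valued Borel measure $P$ on $\br^d$ such that
\begin{equation}\label{eqstone}
U(t)=\int_{\br^d}e_\xi(t)\,dP(\xi),\quad(t\in\br^d).
\end{equation}
Sections 3 and 4 are needed only for the refinement, whose statement involves $\Ds$.
In section 3 we describe the self-adjoint extensions of $\Ds$, and in section 4 we
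deduce the four-way correspondence (Theorem \ref{thfour} and Corollary \ref{corfour}).
Section 5 is an example.

\section{General bounded subsets $\Omega$ of $\br^d$}

In this section we show that spectra and groups of local translations determine each
other. We begin with the easy direction, which is the density argument of
\cite[Theorem 2.2]{DJ15}.

\begin{proposition}\label{preasy}
Let $\Lambda$ be a spectrum for $\Omega$. Then
$$U_\Lambda(t)e_\lambda=e_\lambda(t)e_\lambda,\quad(\lambda\in\Lambda,\ t\in\br^d),$$
defines a unitary group of local translations.
\end{proposition}

\begin{proof}
The operators $U_\Lambda(t)$ form a unitary group. It is strongly continuous on the
span of the $e_\lambda$, hence on $L^2(\Omega)$. For fixed $t$, the two sides of
\eqref{eqlt} define bounded operators from $L^2(\Omega)$ to
$L^2(\Omega\cap(\Omega-t))$. They agree on the basis, since
$e_\lambda(t)e_\lambda(x)=e_\lambda(x+t)$, so they are equal.
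\end{proof}

The converse rests on the next lemma, which says that an approximate eigenvector is
close to a multiple of an exponential. Fix a closed ball $K$ containing $\Omega-\Omega$.

\begin{lemma}\label{lemkey}
Let $U$ be a unitary group of local translations. For all $f\in L^2(\Omega)$ and
$\lambda\in\br^d$,
\begin{equation}\label{eqkey}
2|\Omega|\dist(f,\bc e_\lambda)^2\leq\int_K\|U(t)f-e_\lambda(t)f\|^2\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=e_{-\lambda}f$. Then
\begin{align*}
2|\Omega|\dist(f,\bc e_\lambda)^2
&=2|\Omega|\,\|f\|^2-2\left|\ip{f}{e_\lambda}\right|^2
=\int_\Omega\int_\Omega|g(y)-g(x)|^2\,dy\,dx\\
&=\int_K\int_{\Omega\cap(\Omega-t)}|f(x+t)-e_\lambda(t)f(x)|^2\,dx\,dt.
\end{align*}
For the second equality, expand the square. For the third, substitute $y=x+t$ and use
Tonelli's theorem. By \eqref{eqlt}, for each $t$ the last inner integral is at most
$\|U(t)f-e_\lambda(t)f\|^2$.
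\end{proof}

\begin{theorem}\label{thmain}
A bounded Borel set $\Omega\subset\br^d$ of positive measure is spectral if and only
if it has a unitary group of local translations. More precisely,
$\Lambda\mapsto U_\Lambda$ is a bijection from the spectra of $\Omega$ onto these groups.
\end{theorem}

\begin{proof}
In view of Proposition \ref{preasy}, we have to show that a given group of local
translations $U$ equals $U_\Lambda$ for exactly one spectrum $\Lambda$. Choose
$\delta>0$ with $\int_K(2\pi\delta|t|)^2\,dt\leq|\Omega|$, and partition $\br^d$ into
half-open cubes $Q$ of diameter $\delta$. With $P$ as in \eqref{eqstone}, $L^2(\Omega)$
is the orthogonal sum of the $U$-invariant subspaces $\Hs_Q=P(Q)L^2(\Omega)$.

Fix a cube $Q$ and a point $\mu\in Q$. For $f\in\Hs_Q$, \eqref{eqstone} gives
$$\|U(t)f-e_\mu(t)f\|\leq\sup_{\xi\in Q}|e_\xi(t)-e_\mu(t)|\,\|f\|
\leq2\pi\delta|t|\,\|f\|.$$
If also $f\perp e_\mu$, then \eqref{eqkey} yields
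$2|\Omega|\,\|f\|^2\leq|\Omega|\,\|f\|^2$, so $f=0$. Thus the functional
$f\mapsto\ip f{e_\mu}$ is injective on $\Hs_Q$, and $\dim\Hs_Q\leq1$.

If $\Hs_Q\neq\{0\}$, then $U$ acts on this line by a continuous character of $\br^d$.
So there is a $\lambda\in\br^d$ with $U(t)f=e_\lambda(t)f$ for all $t$ and all
$f\in\Hs_Q$. The right side of \eqref{eqkey} then vanishes, and therefore
$\Hs_Q=\bc e_\lambda$. Since $L^2(\Omega)=\bigoplus_Q\Hs_Q$, the points $\lambda$
obtained in this way form a spectrum $\Lambda$, and $U=U_\Lambda$.

Finally, $U_\Lambda$ determines $\Lambda$: as $U_\Lambda$ is diagonal, $\Lambda$ is the
set of those $\lambda$ for which some $f\neq0$ satisfies $U_\Lambda(t)f=e_\lambda(t)f$
for all $t$.
\end{proof}

Theorem 4.1 of \cite{DJ15} is the case in which $d=1$ and $\Omega$ is a finite union of
intervals.

\section{Self-adjoint extensions and boundary matrices}

From now on $d=1$ and
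$$\Omega=\bigcup_{j=1}^nJ_j,\quad J_j=(\alpha_j,\beta_j),\quad
-\infty<\alpha_1<\beta_1<\dots<\alpha_n<\beta_n<\infty.$$
We need two facts about self-adjoint extensions, which are Theorems 3.7 and 3.15 in
\cite{DJ15}. For the first we include the standard argument with the boundary form;
compare \cite{JPT13} and \cite[Lemma 4.1]{Shi26}. For the second we count dimensions,
as in section 2.

\begin{definition}\label{def3.1}
Let $\Ds f=\frac1{2\pi i}f'$, with domain $C_c^\infty(\Omega)$. By the definition of the
weak derivative, $\Ds^*$ is given by the same formula on
$\Dmax=\{f\in L^2(\Omega):f'\in L^2(\Omega)\}$. Functions in $\Dmax$ have absolutely
continuous representatives on each $[\alpha_j,\beta_j]$, and integration by parts is
valid for them \cite[Section 8.2]{Bre11}. We write
$$f(\alpha)=(f(\alpha_j))_{j=1}^n,\quad f(\beta)=(f(\beta_j))_{j=1}^n.$$
For an $n\times n$ matrix $B$, let $A_B$ be the restriction of $\Ds^*$ to
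$\{f\in\Dmax:Bf(\alpha)=f(\beta)\}$. For $\lambda\in\bc$, put
$D_\alpha(\lambda)=\diag(e^{2\pi i\lambda\alpha_j})$,
$D_\beta(\lambda)=\diag(e^{2\pi i\lambda\beta_j})$ and
$$N_B(\lambda)=\ker\left(I-D_\beta(\lambda)^{-1}BD_\alpha(\lambda)\right)\subset\bc^n.$$
\end{definition}

\begin{proposition}\label{prext}
The map $B\mapsto A_B$ is a bijection from the unitary $n\times n$ matrices onto the
self-adjoint extensions of $\Ds$.
\end{proposition}

\begin{proof}
The map $\Gamma f=(f(\alpha),f(\beta))$ sends $\Dmax$ onto $\bc^n\oplus\bc^n$, as one
sees by taking $f$ affine on each interval. On $\bc^n\oplus\bc^n$ consider the
nondegenerate form $\omega((u,v),(u',v'))=\ip v{v'}-\ip u{u'}$, and write $V^\omega$
for the $\omega$-orthogonal of a subspace $V$. Integration by parts gives
$$2\pi i\left(\ip{\Ds^*f}g-\ip f{\Ds^*g}\right)=\omega(\Gamma f,\Gamma g),
\quad(f,g\in\Dmax).$$

A self-adjoint extension $A$ of $\Ds$ satisfies $\Ds\subset A\subset\Ds^*$. For any
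operator $A$ between $\Ds$ and $\Ds^*$ we have $A^*\subset\Ds^*$, and the last formula
shows that
$$\domain(A^*)=\Gamma^{-1}(V^\omega),\quad\mbox{where }V=\Gamma(\domain(A)).$$
Since $\Gamma$ is onto, the self-adjoint extensions correspond bijectively to the
subspaces with $V=V^\omega$, through $\domain(A)=\Gamma^{-1}(V)$.

Now $V=V^\omega$ means that $\dim V=n$ and $\omega$ vanishes on $V\times V$. Such a $V$
contains no vector $(0,v)$ with $v\neq0$, so it is the graph of a unique matrix $B$.
And $\omega$ vanishes on the graph of $B$ exactly when $B$ is unitary.
\end{proof}

\begin{proposition}\label{preig}
Let $B$ be unitary. Then $A_B$ has an orthonormal basis of eigenvectors, every point of
its spectrum $\sigma(A_B)$ is an eigenvalue, and
\begin{equation}\label{eqeig}
\ker(A_B-\lambda)=\Big\{\sum_{j=1}^nc_j\chi_{J_j}e_\lambda:c\in N_B(\lambda)\Big\},
\quad(\lambda\in\bc).
\end{equation}
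\end{proposition}

\begin{proof}
Write $A_B=\int\xi\,dP(\xi)$ by the spectral theorem, and partition $\br$ into intervals
$Q$ of length $1/(4\pi|\Omega|)$. Each $\Hs_Q=P(Q)L^2(\Omega)$ lies in the domain of
$A_B$ and is invariant under $A_B$. Suppose that $f\in\Hs_Q$ and $f(\alpha)=0$. Take
$\mu\in Q$ and put $g=e_{-\mu}f$. Then $g(x)=\int_{\alpha_j}^xg'$ on $J_j$, so the
Cauchy--Schwarz inequality gives
$$\|f\|=\|g\|\leq|\Omega|\,\|g'\|=2\pi|\Omega|\,\|(A_B-\mu)f\|\leq\tfrac12\|f\|.$$
Thus $f\mapsto f(\alpha)$ is injective on $\Hs_Q$, and $\dim\Hs_Q\leq n$. Diagonalizing
$A_B$ on each $\Hs_Q$, we get an orthonormal basis of eigenvectors. The eigenvalues have
no finite accumulation point, so they exhaust $\sigma(A_B)$.

The solutions of $\Ds^*f=\lambda f$ are the functions $\sum_jc_j\chi_{J_j}e_\lambda$ with
$c\in\bc^n$. For these the boundary condition reads
$BD_\alpha(\lambda)c=D_\beta(\lambda)c$, which gives \eqref{eqeig}.
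\end{proof}

\section{Spectral unions of intervals}

We now combine sections 2 and 3 to obtain Theorem 4.4 and Corollary 4.5 of \cite{DJ15}.

\begin{definition}\label{def4.1}
Let $\mathbf 1=(1,\dots,1)\in\bc^n$. A unitary matrix $B$ is {\it spectral} for $\Omega$
if $N_B(\lambda)\subset\bc\mathbf 1$ for every $\lambda\in\bc$.
\end{definition}

\begin{theorem}\label{thfour}
The following four classes are in bijection:
\begin{enumerate}
\item the spectra $\Lambda$ for $\Omega$;
\item the unitary groups of local translations $U$ on $L^2(\Omega)$;
\item the self-adjoint extensions $A$ of $\Ds$ all of whose eigenvectors have the form
$ce_\lambda$, with $c\in\bc$ and $\lambda\in\sigma(A)$;
\item the unitary matrices $B$ that are spectral for $\Omega$.
\end{enumerate}
Corresponding objects are related by
$$U(t)=U_\Lambda(t)=e^{2\pi itA},\qquad\Lambda=\sigma(A),\qquad A=A_B.$$
\end{theorem}

\begin{proof}
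The bijection (i)$\leftrightarrow$(ii) is Theorem \ref{thmain}.

For (i)$\leftrightarrow$(iii), let $\Lambda$ be a spectrum, and let $A_\Lambda$ be the
diagonal self-adjoint operator with $A_\Lambda e_\lambda=\lambda e_\lambda$ for
$\lambda\in\Lambda$. Then $e^{2\pi itA_\Lambda}=U_\Lambda(t)$. For
$\varphi\in C_c^\infty(\Omega)$, integration by parts gives
$\ip{\Ds\varphi}{e_\lambda}=\lambda\ip\varphi{e_\lambda}$. By Parseval's identity,
$\varphi\in\domain(A_\Lambda)$ and $A_\Lambda\varphi=\Ds\varphi$. So $A_\Lambda$ extends
$\Ds$. Its eigenvectors are the nonzero multiples of the $e_\lambda$,
$\lambda\in\Lambda$. Hence it belongs to (iii), and $\sigma(A_\Lambda)=\Lambda$ by
Propositions \ref{prext} and \ref{preig}.

Conversely, let $A$ belong to (iii). Since $A\subset\Ds^*$, an eigenvector $ce_\lambda$
has eigenvalue $\lambda$. By the same two propositions, every $\lambda\in\sigma(A)$ is an
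eigenvalue, and $L^2(\Omega)$ is the orthogonal sum of the eigenspaces $\bc e_\lambda$.
So $\Lambda=\sigma(A)$ is a spectrum and $A=A_\Lambda$.

For (iii)$\leftrightarrow$(iv), note that $\sum_jc_j\chi_{J_j}e_\lambda$ is a multiple of
$e_\lambda$ exactly when $c\in\bc\mathbf 1$. By \eqref{eqeig}, the bijection of
Proposition \ref{prext} therefore carries (iv) onto (iii).
\end{proof}

\begin{corollary}\label{corfour}
The union of intervals $\Omega$ is spectral if and only if some unitary matrix is
spectral for it. Each spectrum equals
$$\left\{\lambda\in\bc:\det\left(I-D_\beta(\lambda)^{-1}BD_\alpha(\lambda)\right)=0\right\}
=\left\{\lambda\in\br:Be_\lambda(\alpha)=e_\lambda(\beta)\right\}$$
for exactly one spectral matrix $B$.
\end{corollary}

\begin{proof}
Let $B$ be spectral. By Proposition \ref{preig}, the set on the left is $\sigma(A_B)$,
which is real. Moreover, $N_B(\lambda)\neq\{0\}$ if and only if
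$\mathbf 1\in N_B(\lambda)$, that is, $Be_\lambda(\alpha)=e_\lambda(\beta)$. So the two
sets coincide, and the rest is Theorem \ref{thfour}.
\end{proof}

\section{An example with two intervals}

We close with an example that shows the role of the long translations in Lemma
\ref{lemkey}. Let $\Omega=(0,1)\cup(2,3)$; up to scaling, this is one of the sets in
\cite[Section 5]{DJ15}.

For $B=I$, the group $e^{2\pi itA_B}$ rotates each interval modulo $1$. It satisfies
\eqref{eqlt} for $|t|\leq1$, because such translations do not cross the gap. But it
fixes the nonconstant function $\chi_{(0,1)}$, so \eqref{eqkey} fails for $\lambda=0$.
Small translations alone therefore do not give the lemma.

Now let $B$ have the eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $1$ and $i$.
Since $D_\beta(\lambda)=e^{2\pi i\lambda}D_\alpha(\lambda)$, we have
$N_B(\lambda)=D_\alpha(\lambda)^{-1}\ker(B-e^{2\pi i\lambda})$. This is $\bc\mathbf 1$ for
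$\lambda\in\Lambda=\{0,\frac14\}+\bz$, and $\{0\}$ otherwise. By Theorem \ref{thfour},
$\Lambda$ is a spectrum for $\Omega$, and $e^{2\pi itA_B}$ satisfies \eqref{eqlt} for
every $t$.

\end{document}
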